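# A short proof of existence and uniqueness of even blow-up solutions of the mean field equation on a flat torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Gui, Hu, Jevnikar and Yang proved existence and uniqueness of even solutions of the mean field equation on a flat torus that blow up at the origin and a half period. We give a short proof of both results. Uniqueness follows from one virial identity, applied first to a solution and then to the difference of two solutions. Existence follows from the ordinary implicit function theorem. We use neither the Chen–Lin sharp estimates nor a Lyapunov–Schmidt reduction.

## 1. Introduction

Let $T=\mathbb R^2/\Lambda$ be a flat torus of area 1. We consider smooth solutions of

$$
\Delta u+\rho(e^u-1)=0\quad\text{on }T,\qquad \int_Te^u=1. \tag{1}
$$

Let $P$ be a subgroup of $\{q\in T:2q=0\}$, of order $N$. The main case is $P=\{0,p\}$ with $p$ a half period. The cases $N=1$ and $N=4$ need no extra work. As in [BGHJY], a sequence of solutions $(u_n,\rho_n)$ *blows up at $P$* if

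$$
\rho_ne^{u_n}\rightharpoonup 8\pi\sum_{q\in P}\delta_q
$$

as measures. A function is *even* if $u(-x)=u(x)$.

**Theorem.**

1. *Let $(u_n,\rho_n)$ and $(v_n,\rho_n)$ be sequences of even solutions of (1) that blow up at $P$. Then $u_n=v_n$ for all large $n$.*

2. *For every small $\varepsilon>0$ there is an even solution $u^\varepsilon$ with $\rho=8\pi N+\varepsilon$, such that $u^\varepsilon$ blows up at $P$ as $\varepsilon\to0$. Moreover, $u^\varepsilon\to+\infty$ on $P$, $u^\varepsilon\to-\infty$ locally uniformly on $T\setminus P$, and $\lambda=u^\varepsilon(0)$ satisfies*
$$
\varepsilon=(16\pi N+o(1))\,\lambda e^{-\lambda}.
$$

3. *Every sequence of even solutions that blows up at $P$ is eventually invariant under translation by $P$. It therefore comes from one-point blow-up solutions on $T/P$.*

For $N=2$ these are Theorem 1.1, Theorem 1.2 and Corollary 1.3 of [BGHJY], in the numbering of the arXiv version.

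### Previous proofs

The uniqueness proof in [BGHJY] rests on Li's uniform estimate [Li] and the sharp estimates of Chen and Lin [CLin]. It also imports the difference estimates and Pohozaev expansions of Bartolucci, Jevnikar, Lee and Yang [BJLY], who adapted a method of Lin and Yan [LY]. The existence proof extends work of Cheng, Gui and Hu [CGH]. It requires a refined approximate solution, a projected linear theory with barriers, an energy expansion and a reduced variational problem.

Wu and Zou [WZ] recently simplified the proof of the general uniqueness theorem of [BJLY], following Bartolucci, Yang and Zhang [BYZ]. Their argument uses fourth-order expansions of the bubbles. It also assumes that the blow-up configuration is nondegenerate, which fails here by translation invariance. I know of no earlier proof of the theorem for arbitrary flat tori other than that in [BGHJY].

### What is new

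The contribution is the proof, which has two main ideas.

* **One identity gives both the mass asymptotics and uniqueness.** The virial identity is quadratic in the density $\rho e^u$, so it factors exactly when two solutions are subtracted. It has no boundary terms, and it can be evaluated from the leading-order profile alone.

* **We prescribe the height of the bubble and leave $\rho$ free.** The rescaled density then solves an integral equation that is a regular perturbation of Liouville's equation. Its linearization is invertible on even functions, so there is no reduced problem.

Several ingredients are borrowed. Symmetrizing the Green kernel is familiar from the Keller–Segel system, and was used for mean field equations by Ohtsuka and Suzuki [OS]. Improving a rough decay estimate through a Pohozaev-type identity follows [BCLT]. The normalized difference of two solutions is used as in [LY, BJLY]. Lemma 2 is the even case of the nondegeneracy of the bubble [BP], and Proposition 4 is a weak form of results in [Li, CLin]. We prove everything we need from these sources.

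Besides textbook analysis, we use only two classical results.

**Brezis–Merle** (a case of [BM, Theorem 3]). Suppose $-\Delta w_n=V_ne^{w_n}$ in a disc, with $0\le V_n\le C$, $\int e^{w_n}\le C$ and $\int V_ne^{w_n}\to0$. Then $w_n$ is locally uniformly bounded above.

**Chen–Li** [CLi]. Suppose $-\Delta w=e^w$ in $\mathbb R^2$, $\int e^w<\infty$ and $\max w=w(0)=\log8$. Then $e^w=U$, where

$$
U(y)=\frac8{(1+|y|^2)^2},\qquad \int_{|y|<r}U=\frac{8\pi r^2}{1+r^2}.
$$

## 2. Notation and three lemmas

For $x\in T$, let $|x|$ be the distance to $0$ and $d(x)$ the distance to $P$. Let $\Omega\subset\mathbb R^2$ be the open Voronoi cell at $0$ of the lattice $\Lambda+P$. Then $\Omega=-\Omega$, the cells $q+\Omega$ $(q\in P)$ tile $T$, and $d(q+x)=|x|$ for $x\in\Omega$. Define the local masses and second moments

$$
m_q(h)=\int_\Omega h(q+x)\,dx,\qquad M_q(h)=\int_\Omega xx^{\mathsf T}h(q+x)\,dx .
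$$

Since $2q=0$, an even function $h$ is also even about each $q\in P$. In particular, its first moments $\int_\Omega x\,h(q+x)\,dx$ vanish.

Let $G$ be the Green function, so that $-\Delta G=\delta_0-1$ and $\int_TG=0$. It is even, and

$$
G(x)=-\tfrac1{2\pi}\log|x|+R(x),
$$

where $R$ is Lipschitz on $T$ and smooth near $0$. Evenness gives $\nabla R(0)=0$ and $\nabla G(a)=0$ for $a\in P\setminus\{0\}$. Put

$$
A_0=D^2R(0),\qquad A_a=D^2G(a)\quad(a\in P\setminus\{0\}).
$$

Each of these matrices has trace 1, and we need nothing else about them.

We call $f=\rho e^u$ the *density* of a solution. It satisfies

$$
\log f=G*f+\text{const},\qquad \int_Tf=\rho. \tag{2}
$$

**Lemma 1 (potentials).** *Let $h\in L^2(T)$.*

*(a) For $t>0$, put $\ell(x)=\log(1+|x|/t)$. Then, uniformly in $t$ and $x$,*

$$
G*h(x)-G*h(0)=-\frac{\ell(x)}{2\pi}\int h+O\Big(\int\min\{\ell(x),\ell(y)\}\,|h(y)|\,dy+\|h\|_1+t\|h\|_2\Big).
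$$

*(b) If $\int d\,|h|\le\eta$ and $d^3|h|\le\eta$ on $T$, then for $x\notin P$,*

$$
G*h(x)=\sum_{q\in P}m_q(h)\,G(x-q)+O\big(\eta/d(x)\big).
$$

*Proof.* (a) We have

$$
-2\pi G(x)=\log t+\ell(x)+O\big(1+\log^+(t/|x|)\big),
$$

and $\log^+(t/|x|)$ has $L^2$ norm $O(t)$. It remains to integrate $\ell(x-y)-\ell(y)$ against $h(y)$. Since $\ell$ is even and subadditive,

$$
0\le \ell(x)+\ell(y)-\ell(x-y)\le2\min\{\ell(x),\ell(y)\},
$$

which gives the claim.

(b) For $y\in q+\Omega$, the mean value theorem for the logarithm and the Lipschitz bound on $R$ give

$$
|G(x-y)-G(x-q)|\le C\,d(y)\Big(\frac1{d(x)}+\frac1{|x-y|}\Big).
$$

Multiply by $|h(y)|$ and integrate. The region $|x-y|\ge d(x)/2$ contributes $O(\eta/d(x))$. On the remaining disc, $d(y)|h(y)|\le4\eta/d(x)^2$, so its contribution is also $O(\eta/d(x))$. ∎

**Lemma 2 (the linearized equation).** *Let $\phi$ be an even solution of $\Delta\phi+U\phi=0$ in $\mathbb R^2$ with at most logarithmic growth. Then*

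$$
\phi(y)=\phi(0)\,\frac{1-|y|^2}{1+|y|^2}.
$$

*Proof.* For $k\ge0$, the angular Fourier coefficients of $\phi$ of order $\pm k$ solve

$$
a''+a'/r+(U-k^2/r^2)a=0.
$$

So does $a_k(r)=r^k\big(k+\frac{1-r^2}{1+r^2}\big)$. The Wronskian $r(aa_k'-a'a_k)$ is constant and vanishes at $0$, so each coefficient is a multiple of $a_k$. Evenness excludes $k=1$, and the growth condition excludes $k\ge2$. ∎

The next lemma is the main tool.

**Lemma 3 (virial identity).** *Let $f,g$ be densities of even solutions and let $\sigma>0$. Take either*

$$
(s,h)=(f,f)\qquad\text{or}\qquad(s,h)=\big(f+g,\ (f-g)/\sigma\big).
$$

*If $\|s\|_1+\|h\|_1\le C$, then for each $q\in P$,*

$$
\begin{aligned}
\big(m_q(s)-8\pi\big)m_q(h)={}&2\pi\sum_{a\in P}\operatorname{tr}\Big(A_{q-a}\big[m_a(s)M_q(h)+m_a(h)M_q(s)\big]\Big)\\
&+O\Big(\int d^3(s+|h|)\Big).
\end{aligned} \tag{3}
$$

*Proof.* Fix a smooth vector field $X$ on $T$ with $X(q+x)=x$ for small $x$, and $X=0$ near $P\setminus\{q\}$. The kernel

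$$
Q(x,y)=-2\pi\,\big(X(x)-X(y)\big)\cdot\nabla G(x-y)
$$

is bounded and symmetric. By (2), $\nabla f=f\,(\nabla G*f)$. Multiply by $X$, integrate by parts, and symmetrize using that $\nabla G$ is odd. This gives

$$
4\pi\int f\operatorname{div}X=\iint Q(x,y)f(x)f(y)\,dx\,dy.
$$

The same identity holds for $g$. By the symmetry of $Q$, in both cases we obtain

$$
4\pi\int h\operatorname{div}X=\iint Q(x,y)\,s(x)h(y)\,dx\,dy. \tag{4}
$$

The left side is $8\pi m_q(h)+O(\int d^3|h|)$.

For $x,y\in\Omega$ and $a,b\in P\setminus\{q\}$, the following hold up to errors $O(|x|^3+|y|^3)$:

$$
\begin{aligned}
Q(q+x,q+y)&=1-2\pi\,(x-y)\cdot A_0(x-y),\\
Q(q+x,a+y)&=-2\pi\,x\cdot A_{q-a}(x-y),\\
Q(a+x,b+y)&=0.
\end{aligned}
$$

Near $x=y=0$ this is Taylor's formula, and elsewhere it holds because $Q$ is bounded. Insert these expansions, and the symmetric counterpart of the second one, into (4). The terms bilinear in $x$ and $y$ integrate to zero because first moments vanish. What remains is (3). ∎

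## 3. The leading-order profile

In this section and the next we omit the index $n$, which is always large. All $O$ and $o$ terms are uniform on $T$. Write

$$
U_t=\frac{8t^2}{(t^2+d^2)^2},\qquad L=\log\frac1t.
$$

Integration in polar coordinates gives, as $t\to0$,

$$
\int d\,U_t=O(t),\qquad \int d^3U_t=O(t^2),\qquad M_q(U_t)=8\pi t^2L\,I+O(t^2).
$$

Consequently, if $\beta$ is a bounded sequence of constants,

$$
h=\big(\beta+O(d+t/d)+o(1)\big)U_t\quad\Longrightarrow\quad M_q(h)=\big(8\pi\beta I+o(1)\big)t^2L. \tag{5}
$$

**Proposition 4.** *Let $f$ be the densities of a sequence of even solutions that blows up at $P$. There are scales $t\to0$ such that*

$$
f=\big(1+O(d)+o(1)\big)U_t, \tag{6}
$$

$$
\rho-8\pi N=\big(32\pi^2N^2+o(1)\big)t^2L. \tag{7}
$$

*Proof.* **Step 1: one centred bubble in each cell.** Apply the Brezis–Merle result to $u-\rho|x|^2/4$ in small coordinate discs away from $P$. It shows that $f$ is uniformly bounded on compact subsets of $T\setminus P$.

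Let the maximum of $f$ on $q+\overline\Omega$ be $8/t_q^2$, attained at $x_q$. Then $t_q\to0$ and $x_q\to q$. On discs exhausting $\mathbb R^2$, the function $w(y)=\log\big(t_q^2f(x_q+t_qy)\big)$ satisfies

$$
-\Delta w=e^w-\rho t_q^2,\qquad w\le w(0)=\log8,\qquad \int e^w\le C.
$$

By Harnack's inequality, elliptic estimates and the Chen–Li theorem, $e^w\to U$ locally uniformly.

The mass of $f$ in the disc $B(x_q,2t_q)$ therefore tends to $32\pi/5>4\pi$. The reflection of this disc through $q$ carries the same mass. Since $m_q(f)\to8\pi$, the two discs meet, so $(q-x_q)/t_q$ is bounded. Every limit point of this sequence is a centre of symmetry of $U$, and hence is $0$. Thus

$$
t_q^2f(q+t_qy)\to U(y)\quad\text{locally uniformly.} \tag{8}
$$

**Step 2: rough decay.** Put $h=f\mathbf 1_{q+\Omega}$. Then $t_q\|h\|_2\le C$, because $h\le8/t_q^2$. Also, $G*(f-h)$ is uniformly bounded on $q+\Omega$, because $f$ has bounded mass and is bounded away from $P$.

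Apply Lemma 1(a), centred at $q$ and with $t=t_q$, and split its error integral at distance $rt_q$ from $q$. By (8), the mass of $h$ beyond that distance tends to $8\pi/(1+r^2)$. So (2) gives, for $x\in\Omega$,

$$
\log\frac{f(q+x)}{f(q)}\le-\Big(4-\frac C{1+r^2}-o(1)\Big)\log\Big(1+\frac{|x|}{t_q}\Big)+C_r .
$$

Fixing $r$ large, we obtain

$$
f(q+x)\le C\,t_q^{3/2}(t_q+|x|)^{-7/2}\qquad(x\in\Omega). \tag{9}
$$

**Step 3: matching.** Let $t=\max_qt_q$. By (9), $\int d\,f\le Ct$ and $d^3f\le Ct$. Lemma 3 with $s=h=f$ then gives $m_q(f)=8\pi+O(t)$.

The function

$$
H=\sum_{q\in P}G(\cdot-q)
$$

is $P$-invariant, so $H=-\frac1{2\pi}\log d+\text{const}+O(d)$. Lemma 1(b) and the bound $|G(\cdot-q)|\le C/d$ give $G*f=8\pi H+O(t/d)$. Hence there are constants $\kappa=\kappa_n>0$ with

$$
d^4f=\kappa\,e^{O(d+t/d)}. \tag{10}
$$

First evaluate (10) at distance $t$ from a point $q$ with $t_q=t$. By (8), $\kappa$ is comparable to $t^2$. Next evaluate it at distance $t$ from an arbitrary $q\in P$. By (9), $t^2\le Ct_q^{3/2}t^{1/2}$, so every $t_q$ is comparable to $t$. Finally, evaluate it at distance $rt_q$ from $q$, with $r\ge1$ fixed. By (8),

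$$
\frac{\kappa}{8t_q^2}=\frac{r^4}{(1+r^2)^2}\,e^{O(1/r)+o(1)}.
$$

Letting $n\to\infty$ and then $r\to\infty$ gives $\kappa\sim8t_q^2$ for every $q$. Thus $t_q\sim t$ and $\kappa\sim8t^2$.

Now $\log(f/U_t)$ is $o(1)$ on $\{d\le rt\}$ by (8), and is $O(d+1/r)+o(1)$ on $\{d\ge rt\}$ by (10). Since $r$ is arbitrary, (6) follows.

**Step 4: the mass.** By (5) and (6), $M_q(f)=(8\pi I+o(1))t^2L$. Use Lemma 3 again with $s=h=f$. Since $\operatorname{tr}A_a=1$ and $\sum_am_a(f)=\rho$,

$$
\big(m_q(f)-8\pi\big)m_q(f)=\big(32\pi^2\rho+o(1)\big)t^2L .
$$

Divide by $m_q(f)=8\pi+o(1)$ and sum over $q$ to get (7). ∎

## 4. Uniqueness

Suppose part 1 of the theorem fails, and pass to a subsequence along which $u\ne v$. Let $f,g$ be the two densities, and let $t,t'$ be their scales from Proposition 4.

The two solutions have the same $\rho$, so (7) gives $t^2\log(1/t)\sim t'^2\log(1/t')$. Taking logarithms gives $\log t\sim\log t'$, and therefore $t\sim t'$. So both $f$ and $g$ satisfy (6) with the same $t$. Put

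$$
\sigma=\|u-v\|_\infty,\qquad \xi=\frac{u-v}\sigma,\qquad h=\frac{f-g}\sigma,\qquad s=f+g,\qquad\beta=\int_T\xi .
$$

Then $\int h=0$ and $-\Delta\xi=h=c\,\xi$, where $c$ lies between $f$ and $g$. In particular, $c$ satisfies (6) and $|h|\le CU_t$.

In (3), the factor $m_q(s)-8\pi$ tends to $8\pi$ and the right side is $O(t^2L)$. Hence $m_q(h)=O(t^2L)=O(t)$. Since $\xi=\beta+G*h$, Lemma 1(b) gives

$$
\xi=\beta+O(t/d). \tag{11}
$$

Now (5) applies to $h=c\,\xi$, and gives $M_q(h)=(8\pi\beta I+o(1))t^2L$. Return to (3). The terms $m_a(h)M_q(s)$ and the remainder are $o(t^2L)$, while $\sum_am_a(s)=2\rho$. Therefore

$$
m_q(h)=\big(4\pi\rho\beta+o(1)\big)t^2L\qquad(q\in P).
$$

These masses sum to zero, so $\beta\to0$.

By (11), $|\xi|$ must then attain its maximum value 1 within distance $Ct$ of some $q\in P$. We may fix $q$ along a subsequence. By elliptic estimates, a further subsequence of $\xi(q+ty)$ converges locally uniformly to a bounded, even, nonzero solution $\phi$ of $\Delta\phi+U\phi=0$.

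By (11), $|\phi(y)|\le C/|y|$. But Lemma 2 shows that such a solution cannot tend to zero at infinity. This contradiction proves part 1. ∎

## 5. Existence

We look for a $P$-invariant density with $f(0)=8/t^2$, written as $f(x)=t^{-2}F(x/t)$ on $\Omega$. Equation (2) becomes the fixed point equation

$$
F=\Phi(t,F):=8\,\mathbf 1_{\Omega_t}\,e^{K_tF},\qquad K_tF(y)=\int_{\mathbb R^2} k_t(y,z)F(z)\,dz, \tag{12}
$$

where, for $t>0$,

$$
\Omega_t=\Omega/t,\qquad k_t(y,z)=\big[H(ty-tz)-H(tz)\big]\mathbf 1_{\Omega_t}(y)\mathbf 1_{\Omega_t}(z).
$$

We extend (12) to $t=0$ by setting

$$
\Omega_0=\mathbb R^2,\qquad k_0(y,z)=\frac1{2\pi}\log\frac{|z|}{|y-z|}.
$$

Let $E=L^2(\mathbb R^2,dy/U)$, with norm $\|\cdot\|$, and let $E_e$ be its subspace of even functions. Then $U\in E_e$. The Cauchy–Schwarz inequality and the bound $U\le8$ give

$$
\|F\|_2+\int\log(2+|z|)\,|F(z)|\,dz\le C\|F\|. \tag{13}
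$$

**Step 1: the kernels.** For each $t_0\ge0$ and $y\notin\partial\Omega_{t_0}$,

$$
k_t(y,\cdot)\to k_{t_0}(y,\cdot)\quad\text{in }L^2(U\,dz)\quad\text{as }t\to t_0. \tag{14}
$$

Indeed, if $y\notin\overline{\Omega_{t_0}}$, these kernels vanish for $t$ near $t_0$. If $y\in\Omega_{t_0}$, then $ty$ stays in a compact subset of $\Omega$. For $z\in\Omega_t$, both $tz$ and $ty-tz$ then stay away from the nonzero points of $\Lambda+P$, so $|k_t(y,z)|\le|k_0(y,z)|+C_y$. The kernels converge for almost every $z$; at $t_0=0$ this uses the continuity of $H(x)+\frac1{2\pi}\log|x|$ at $0$. Dominated convergence proves (14).

The proof of Lemma 1(a) applies equally on the torus $T/P$, with $H$ in place of $G$. After rescaling and using (13), it gives

$$
K_tF(y)=-\frac{\log(1+|y|)}{2\pi}\int_{\Omega_t}F+O(\|F\|)\qquad(F\in E,\ y\in\Omega_t). \tag{15}
$$

This is uniform in $t>0$, and extends to $t=0$ by (14). By duality,

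$$
\|k_t(y,\cdot)\|_{L^2(U\,dz)}\le C\log(2+|y|). \tag{16}
$$

**Step 2: regularity of $\Phi$.** On a small convex neighbourhood of $(0,U)$ in $[0,\infty)\times E_e$, we have $\int_{\Omega_t}F\ge7\pi$. There (15) gives

$$
0\le\Phi(t,F)(y)\le C(1+|y|)^{-7/2}.
$$

Put $W(y)=(1+|y|)^{-7/2}\log^2(2+|y|)$, and note that $W\in E$. Thus $\Phi$ takes values in $E_e$. By (16) and Taylor's formula,

$$
\big|\Phi(t,F+\psi)-\Phi(t,F)-\Phi(t,F)K_t\psi\big|\le CW\|\psi\|^2 .
$$

So $\Phi$ is differentiable in $F$, and $D_F\Phi$ is the integral operator with kernel $j(y,z)=\Phi(t,F)(y)\,k_t(y,z)$. The squared Hilbert–Schmidt norm of this operator on $E$ is

$$
\int\|j(y,\cdot)\|^2_{L^2(U\,dz)}\,\frac{dy}{U(y)},
$$

and $\|j(y,\cdot)\|_{L^2(U\,dz)}\le CW(y)$. Hence $D_F\Phi$ is compact. By (14) and dominated convergence in $y$, both $\Phi$ and $D_F\Phi$ are jointly continuous in $(t,F)$.

**Step 3: the implicit function theorem.** The function $K_0U-\log(U/8)$ is harmonic, vanishes at $0$, and is bounded by (15). It is therefore zero, so $\Phi(0,U)=U$.

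Suppose that $\psi\in E_e$ lies in the kernel of $I-D_F\Phi(0,U)$, that is, $\psi=UK_0\psi$. Then $\phi=K_0\psi$ is even, grows at most logarithmically, and satisfies

$$
-\Delta\phi=U\phi,\qquad\phi(0)=0.
$$

By Lemma 2, $\phi=0$, and so $\psi=0$. The Fredholm alternative shows that $I-D_F\Phi(0,U)$ is invertible on $E_e$.

The implicit function theorem requires only continuity in the parameter $t$. It gives a continuous curve $t\mapsto F_t\in E_e$ of solutions of (12), for small $t\ge0$, with $F_0=U$.

**Step 4: every small $\varepsilon$ occurs.** For $t>0$, let $f_t$ be the $P$-invariant function equal to $t^{-2}F_t(x/t)$ on $\Omega$. It is bounded and even, and (12) says that

$$
f_t=8t^{-2}\exp\big(G*f_t-G*f_t(0)\big)\quad\text{a.e. on }T.
$$

By elliptic regularity, $f_t$ has a smooth positive representative. Thus $u_t=\log(f_t/\rho(t))$ solves (1) with

$$
\rho(t)=\int_Tf_t=N\int_{\mathbb R^2}F_t .
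$$

By (13), $\rho(t)$ is continuous, $\rho(0)=8\pi N$, and $F_t\to U$ in $L^1$. In particular, $u_t$ blows up at $P$ as $t\to0$.

Proposition 4 applies along every sequence $t\to0$. By (7), there is $t_1>0$ such that $\rho(t)>8\pi N$ on $(0,t_1]$. For each $\varepsilon\in(0,\rho(t_1)-8\pi N)$, the intermediate value theorem gives $t(\varepsilon)\in(0,t_1)$ with $\rho(t(\varepsilon))=8\pi N+\varepsilon$. Necessarily $t(\varepsilon)\to0$ as $\varepsilon\to0$. Set $u^\varepsilon=u_{t(\varepsilon)}$.

The asserted limits on and off $P$ follow from (6). Since $f_t(0)=8/t^2$, (6) also shows that the scale in Proposition 4 is asymptotic to $t=t(\varepsilon)$. For $\lambda=u^\varepsilon(0)$ we have $e^{-\lambda}=\rho t^2/8$, so $\lambda e^{-\lambda}\sim2\pi Nt^2L$. Hence (7) becomes

$$
\varepsilon=(16\pi N+o(1))\,\lambda e^{-\lambda}.
$$

This proves part 2.

Finally, let $u_n$ be even solutions that blow up at $P$, and let $q\in P$. The translates $u_n(\cdot+q)$ are even solutions with the same $\rho_n$, and they also blow up at $P$. By part 1 they equal $u_n$ for large $n$. So $u_n$ descends to $T/P$, where it solves the mean field equation with parameter $\rho_n/N$ and blows up at one point. This proves part 3. ∎
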